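# A short proof of the Hirasawa–Murasugi factorization, for all 2-bridge knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirasawa and Murasugi proved that the dihedral twisted Alexander polynomial of a 2-bridge knot factors over $\mathbb Z$ as $f(t)f(-t)$ when the knot group maps onto $\mathbb Z/2*\mathbb Z/p$. They also determined this polynomial modulo $p$. We deduce both statements from one reflection symmetry of the relator and one $2\times2$ determinant. The proof gives a closed formula for $f$ and does not need the free-product hypothesis. It therefore establishes their Conjecture B for every 2-bridge knot.

## 1. Introduction

### Definitions

Every 2-bridge knot $K$ is described by coprime odd integers $\alpha,\beta$ with $0<|\beta|<\alpha$. (If $K$ is given by a fraction $\beta/\alpha\in(0,1)$ with $\beta$ even, replace $\beta$ by $\beta-\alpha$.) Its group has the standard presentation [R]

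$$
G=\langle x,y\mid R\rangle,\qquad R=WxW^{-1}y^{-1},\qquad W=x^{\epsilon_1}y^{\epsilon_2}\cdots x^{\epsilon_{\alpha-2}}y^{\epsilon_{\alpha-1}},
$$

where $x,y$ are meridians and $\epsilon_i=(-1)^{\lfloor i\beta/\alpha\rfloor}$ for $0<i<\alpha$.

For a matrix representation $\rho$ of $G$, let $\Phi$ be the ring homomorphism on $\mathbb ZG$ with $\Phi(x)=t\rho(x)$ and $\Phi(y)=t\rho(y)$. The twisted Alexander polynomial [W] is

$$
\widetilde\Delta_\rho(t)=\frac{\det\Phi(\partial R/\partial x)}{\det\Phi(1-y)},
$$

where $\partial/\partial x$ is the Fox derivative. The Alexander polynomial $\Delta(t)$ is the image of $\partial R/\partial x$ under $x,y\mapsto t$. We use these representatives throughout, so our equalities are exact, not just up to units.

For $z\in\mathbb C$ with $z^\alpha=1$, put

$$
\rho_z(x)=\begin{pmatrix}0&z\\ z^{-1}&0\end{pmatrix},\qquad
\rho_z(y)=\begin{pmatrix}0&z^{-1}\\ z&0\end{pmatrix}.
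$$

These are involutions with product $\operatorname{diag}(z^2,z^{-2})$. The word $R$ has $2\alpha$ letters, alternately $x^{\pm1}$ and $y^{\pm1}$, so it maps to $\operatorname{diag}(z^{2\alpha},z^{-2\alpha})=I$. Thus $\rho_z$ is a representation of $G$.

Let $p=2n+1$ be a prime dividing $\alpha$, let $\zeta=e^{2\pi\sqrt{-1}/p}$, and set

$$
D(t)=\prod_{k=1}^n\widetilde\Delta_{\rho_{\zeta^k}}(t).
$$

This is the total twisted Alexander polynomial $D_{\tau,K}(t)$ of [HM1]. The twisted Alexander polynomial of the permutation representation $G\to D_p\to GL(p,\mathbb Z)$ is $\frac{\Delta(t)}{1-t}D(t)$. Both identifications are changes of basis, written out in Section 3.

### Previous results

Let $H(p)$ be the set of 2-bridge knots whose groups map onto $\mathbb Z/2*\mathbb Z/p$. The main theorem of Hirasawa and Murasugi [HM1, Theorem 2.2] has two parts.

* **(A)** If $K\in H(p)$, then $D(t)=f(t)f(-t)$ for an integer polynomial $f$.
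* **(B)** If $K$ is any 2-bridge knot with $p\mid\Delta(-1)$, then $D(t)\equiv f(t)f(-t)\pmod p$, where $f(t)\equiv\bigl(\Delta(t)/(1+t)\bigr)^n\pmod p$.

Their later paper [HM2] also states the factorization for the class $H(p)$. Conjecture B of [HM1] asks, for every knot whose group maps onto $D_p$, for an integral factorization in which $f$ satisfies the congruence in (B).

Hoste and Shanahan [HS] expressed $D$ as a product of $2\times2$ determinants. They verified the conjecture for several infinite families of 2-bridge knots, including those that are torus knots or have genus one.

Boden and Friedl [BF] proved the congruence for $D$ for all knots; see [IMS] for a generalization to other groups. They also showed that the integral factorization fails for the knot $10_{164}$, and left open whether it holds for all 2-bridge knots. I know of no earlier answer to that question.

### The result

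Let $w_i$ be the word formed by the first $i$ letters of $R$, and let $h_i$ be its exponent sum. Since $\beta$ is a unit modulo $2\alpha$, we can choose an integer $c$ with

$$
(2c+1)\beta\equiv1\pmod{2\alpha}.
$$

For $z^\alpha=1$ define

$$
Q_z(t)=\sum_{i=0}^{2\alpha-1}(-t)^{h_i}z^{\,i-c}.
$$

> **Theorem.** Let $K$ be any 2-bridge knot and $p=2n+1$ any prime dividing $\alpha$. Then
> $$f(t)=\prod_{k=1}^n\frac{Q_{\zeta^k}(t)}{1-t^2}$$
> lies in $\mathbb Z[t^{\pm1}]$, and
> $$D(t)=f(t)f(-t),\qquad f(t)\equiv\left(\frac{\Delta(t)}{1+t}\right)^{n}\pmod p .$$

The Theorem contains (A) and (B). It removes the hypothesis $K\in H(p)$, and it gives a single explicit $f$ that satisfies both the equality and the congruence.

The proof of (A) in [HM1] uses an auxiliary noncommutative algebra, a separate calculation for torus knots, and an induction over continued fractions that relies on an earlier paper. It also needs an integral matrix square root, constructed from identities for Catalan numbers. Part (B) has its own argument. The proof below treats both parts together and uses none of these tools, nor the recursions of [HS]. Its only input from knot theory is the presentation and the definitions above.

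## 2. Proof of the Theorem

Each letter of $R$ has exponent $\pm1$, so $h_i\equiv i\pmod 2$. We use this throughout.

### Step 1. The symmetry $Q_z=Q_{1/z}$

For every $i\in\mathbb Z$ put

$$
\epsilon_i=\operatorname{sgn}\,\sin\frac{\pi\,(i\beta-\frac12)}{\alpha}.
$$

If $\alpha\nmid i$, then $\alpha\nmid i\beta$, and dropping the $\frac12$ does not change the sign. So this extends the earlier definition, and $\epsilon_{2\alpha-i}=-\epsilon_i$ for $0<i<\alpha$. Also $\epsilon_\alpha=1$, because $\beta$ is odd, and $\epsilon_{2\alpha}=-1$. Hence

$$
R=x^{\epsilon_1}y^{\epsilon_2}\cdots x^{\epsilon_{2\alpha-1}}y^{\epsilon_{2\alpha}} .
$$

The sequence $\epsilon_i$ has period $2\alpha$, and $h_{2\alpha}=h_0=0$. So $h_i$ extends to a $2\alpha$-periodic sequence with $h_i-h_{i-1}=\epsilon_i$, and the sum defining $Q_z$ may be taken over $i\in\mathbb Z/2\alpha$.

If $i+i'=2c+1$, then $(i\beta-\frac12)+(i'\beta-\frac12)$ is a multiple of $2\alpha$, so $\epsilon_{i'}=-\epsilon_i$. Therefore, for $j\ge0$,

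$$
h_{c+j}-h_c=\epsilon_{c+1}+\dots+\epsilon_{c+j}=-(\epsilon_c+\dots+\epsilon_{c-j+1})=h_{c-j}-h_c .
$$

Thus $h_{2c-i}=h_i$ for all $i$. Substituting $i\mapsto2c-i$ in the sum gives

$$
Q_z=Q_{1/z}.\tag{1}
$$

### Step 2. The Fox derivative

The product rule gives

$$
\frac{\partial R}{\partial x}=\sum_{i=1,3,\dots,2\alpha-1}w_{i-1}\frac{\partial x^{\epsilon_i}}{\partial x}.
$$

Since $\frac{\partial x^{\epsilon}}{\partial x}\,(1-x)=1-x^\epsilon$ for $\epsilon=\pm1$, right multiplication by $1-x$ turns the term with index $i$ into $w_{i-1}-w_i$. So

$$
\frac{\partial R}{\partial x}\,(1-x)=\sum_{i=0}^{2\alpha-1}(-1)^i w_i .\tag{2}
$$

Setting $x=y=t$ gives

$$
(1-t)\Delta(t)=Q_1(t).\tag{3}
$$

### Step 3. The determinant

For the representation $\rho_z$ we have

$$
\Phi(w_i)=t^{h_i}\begin{pmatrix}z^i&0\\0&z^{-i}\end{pmatrix}\quad(i\text{ even}),\qquad
\Phi(w_i)=t^{h_i}\begin{pmatrix}0&z^i\\z^{-i}&0\end{pmatrix}\quad(i\text{ odd}).
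$$

Write $Q_z=A_z+B_z$, where $A_z$ is even in $t$ and $B_z$ is odd in $t$. These are the sums over even $i$ and odd $i$, respectively. So $\Phi$ sends the right side of (2) to

$$
\begin{pmatrix}z^{c}A_z&z^{c}B_z\\ z^{-c}B_{1/z}&z^{-c}A_{1/z}\end{pmatrix}.
$$

By (1), the determinant of this matrix is $A_z^2-B_z^2=Q_z(t)Q_z(-t)$. Since $\det\Phi(1-x)=\det\Phi(1-y)=1-t^2$, we obtain

$$
\widetilde\Delta_{\rho_z}(t)=q_z(t)\,q_z(-t),\qquad\text{where}\quad q_z(t)=\frac{Q_z(t)}{1-t^2}.\tag{4}
$$

Multiplying over $z=\zeta,\dots,\zeta^n$ gives $D(t)=f(t)f(-t)$.

### Step 4. Integrality and the congruence

Let $z\ne1$ be a $p$-th root of unity. Then $z$ and $-z$ are $2\alpha$-th roots of unity different from $1$, so

$$
Q_z(\pm1)=z^{-c}\sum_{i=0}^{2\alpha-1}(\mp z)^i=0 .
$$

Division by the monic polynomial $t^2-1$ now shows that $q_z\in\mathbb Z[\zeta][t^{\pm1}]$.

A Galois automorphism $\zeta\mapsto\zeta^a$ sends $q_z$ to $q_{z^a}$. By (1), it permutes the factors $q_\zeta,\dots,q_{\zeta^n}$ of $f$. So the coefficients of $f$ lie in $\mathbb Z[\zeta]\cap\mathbb Q=\mathbb Z$.

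Finally, consider the ring homomorphism $\mathbb Z[\zeta]\to\mathbb F_p$ with $\zeta\mapsto1$. It sends $Q_z$ to $Q_1\bmod p$. By (3), it therefore sends each $q_z$ to

$$
\frac{(1-t)\Delta(t)}{1-t^2}=\frac{\Delta(t)}{1+t}\in\mathbb F_p[t^{\pm1}].
$$

Hence $f\equiv\bigl(\Delta/(1+t)\bigr)^n\pmod p$. ∎

## 3. Translation into the terms of Hirasawa and Murasugi

This section checks that our conventions match theirs, without using any result of [HM1].

**The total polynomial.** In [HM1], $D_{\tau,K}$ is the product of the twisted Alexander polynomials of the representations

$$
x\mapsto\begin{pmatrix}-1&1\\0&1\end{pmatrix},\qquad y\mapsto\begin{pmatrix}-1&0\\ \omega&1\end{pmatrix},\tag{5}
$$

where $\omega$ runs over the roots of

$$
\theta_n(u)=\sum_{k=0}^n\frac{2n+1}{2k+1}\binom{n+k}{2k}u^k .
$$

The classical multiple-angle formula reads $\sin((2n+1)\varphi)=\sin\varphi\cdot\theta_n(-4\sin^2\varphi)$. So the roots are the $n$ distinct numbers $\omega=(z-z^{-1})^2$ with $z=\zeta,\dots,\zeta^n$.

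For such $z$, put

$$
b_1=(z-z^{-1})\begin{pmatrix}z\\-1\end{pmatrix},\qquad b_2=\begin{pmatrix}1\\z\end{pmatrix}.
$$

These form a basis, since $z^4\ne1$. Under $\rho_z$,

$$
xb_1=-b_1,\qquad xb_2=b_1+b_2,\qquad yb_1=-b_1+\omega b_2,\qquad yb_2=b_2 .
$$

So $\rho_z$ is conjugate to (5), and $D=D_{\tau,K}$.

**The hypotheses.** Putting $t=-1$ in (3) gives $\Delta(-1)=\alpha$. So the hypothesis of (B) is exactly $p\mid\alpha$.

Any epimorphism $G\to D_p$ sends the conjugate generators $x,y$ to distinct reflections. Their product has order $p$, and $R$ maps to the $\alpha$-th power of this product. Hence $p\mid\alpha$. Since $\mathbb Z/2*\mathbb Z/p$ maps onto $D_p$, every knot in $H(p)$ has $p\mid\alpha$. The Theorem therefore implies both (A) and (B).

**The permutation representation.** Let $D_p$ act on $\mathbb Z/p$ by the maps $a\mapsto\pm a+b$. Let $\widehat\rho$ be the composite of any epimorphism $G\to D_p$ with this permutation representation. After an affine change of coordinate, the two distinct reflections are

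$$
x:a\mapsto1-a,\qquad y:a\mapsto-1-a .
$$

Let $(e_a)$ be the standard basis of $\mathbb C^p$. The vectors $v_z=\sum_a z^ae_a$ with $z^p=1$ form another basis, and

$$
xv_z=z\,v_{1/z},\qquad yv_z=z^{-1}v_{1/z}.
$$

So $v_1$ spans a trivial representation, and for $z\neq1$ the action in the ordered basis $(v_{1/z},v_z)$ is $\rho_z$. Thus $\widehat\rho\cong1\oplus\rho_\zeta\oplus\dots\oplus\rho_{\zeta^n}$, which gives $\widetilde\Delta_{\widehat\rho}=\frac{\Delta}{1-t}D$.

> **Corollary (Conjecture B of [HM1] for 2-bridge knots).** For every 2-bridge knot, every prime $p=2n+1$ and every epimorphism $G\to D_p$,
> $$\widetilde\Delta_{\widehat\rho}(t)=\frac{\Delta(t)}{1-t}\,f(t)f(-t),$$
> where $f\in\mathbb Z[t^{\pm1}]$ and $f\equiv\bigl(\Delta/(1+t)\bigr)^n\pmod p$.

The same representatives of $\Delta$ and $f$ occur in the equality and in the congruence. This is the stronger of the two readings of the conjecture distinguished in [HS].

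**Negative powers of $t$.** These can be removed if desired. Replacing $R$ by $x^{2N}Rx^{-2N}$ multiplies $\Delta$ by $t^{2N}$ and $D$ by $t^{4nN}$. The equalities and congruences in the Theorem and Corollary then hold with $t^{2nN}f$ in place of $f$. For large $N$ this is an ordinary polynomial.

## 4. Examples and remarks

**Torus knots.** Take $\alpha=p$ and $\beta=1$. Then we may take $c=0$, and $h_i=|i|$ for $|i|\le p$. Summing two geometric series gives

$$
q_z(t)=\frac{1+t^p}{(1+zt)(1+z^{-1}t)}.
$$

Hence $f=(1+t)(1+t^p)^{n-1}=(1+t)^n\Delta^{n-1}$. This is the formula suggested in [HM1, Remark 5.3]; torus knots are also treated in [HS].

**The knot $K(5/27)$ with $p=3$.** Here $c=5$, and

$$
Q_\zeta(t)=-1+3t^2+2t^3-2t^4-3t^5+t^7 .
$$

So $f=-(1+t)(1-t-t^2-t^3+t^4)$, in agreement with [HM1, Example 9.1].

**Composite orders.** Formula (4) holds for every $\alpha$-th root of unity, and Section 2 uses the primality of $p$ only for the congruence. So the integral factorization of $D$ holds with $p$ replaced by any divisor $m=2n+1>1$ of $\alpha$. If $m$ is a power of a prime $\ell$, then $\zeta\mapsto1$ still defines a homomorphism $\mathbb Z[\zeta]\to\mathbb F_\ell$, and the congruence holds modulo $\ell$.

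**Sources of the ideas.** Reading $\Delta$ from the heights $h_i$ goes back to Hartley [H] and Minkus [Mi]. Hoste and Shanahan [HS] weighted these heights by roots of unity, working along the word $W$. Symmetries of the cyclic sign sequence of the relator are known; see, for example, Lee and Sakuma [LS].

The step added here is to sum around the whole cyclic word $R$, as in (2), and to centre the sum at $c$. The determinant then becomes a difference of two squares. This was suggested by the period-two symmetry of 2-bridge knots and by the factorization theorems for periodic knots of Murasugi [Mu] and Hillman, Livingston and Naik [HLN]. None of those results is used in the proof.
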